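\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dxy}{d_{XY}}
\DeclareMathOperator{\med}{med}

\title{The optimal modulus of continuity of Kerov's transition measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kerov's transition measure encodes a continual Young diagram as a probability
measure on the real line. Śniady showed that a perturbation of size $\epsilon$
moves its cumulative distribution function by $O(\epsilon\log\frac1\epsilon)$,
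provided that the diagram is locally a contraction, the measure locally has a
bounded density, and the perturbation is measured in a metric stronger than the
supremum distance. We remove all three restrictions. For every diagram, every
point and every $\epsilon$, we determine up to an absolute factor the largest
change caused by a perturbation of supremum norm $\epsilon$. The constant in the
upper bound is optimal. Where the measure has a continuous positive density
$\rho$, the largest change is asymptotic to $\rho(x)\,\epsilon\log\frac1\epsilon$,
so the logarithm is necessary. We also find the global modulus of continuity of
Kerov's homeomorphism in the L\'evy and Wasserstein metrics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Continual diagrams and their transition measures}

\subsubsection{Continual diagrams}
The boundary of a Young diagram drawn in the Russian convention is the graph of
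a function with slopes $\pm1$. Rescalings of such functions, and their limits,
belong to the class of \emph{continual diagrams}. These are the $1$-Lipschitz
functions $\omega\colon\R\to\R$ such that $\omega(u)=|u|$ for all large $|u|$.
Necessarily $\omega(u)\geq|u|$ everywhere. We write $\mathcal D_C$ for the set of
continual diagrams which equal $|u|$ outside $[-C,C]$, and $\|\cdot\|$ for the
supremum norm on $\R$.

\subsubsection{The transition measure}
Kerov \cite{Kerov1993}, \cite[Chapter~4]{KerovBook} proved that for each
$\omega\in\mathcal D_C$ there is a unique probability measure $\mu_\omega$,
supported in $[-C,C]$, such that for $z\in\mathbb C\setminus\R$
\begin{equation}\label{eq:kerov}
G_\omega(z):=\int\frac{\dd\mu_\omega(t)}{z-t}
=\frac1z\exp\left(-\frac12\int\frac{(\omega(u)-|u|)'}{z-u}\dd u\right).
\end{equation}
It is called the \emph{transition measure} of $\omega$. Its \emph{cumulative
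function} is $K_\omega(x)=\mu_\omega\big((-\infty,x]\big)$. For a \emph{zigzag}
with slopes $\pm1$, local minima $x_0<\dots<x_n$ and local maxima
$y_1<\dots<y_n$, formula \eqref{eq:kerov} reads
\[ G_\omega(z)=\frac{(z-y_1)\cdots(z-y_n)}{(z-x_0)\cdots(z-x_n)}. \]

\subsubsection{Motivations}
For a Young diagram, $\mu_\omega$ is the law of the next step of the Plancherel
growth process. It also governs the asymptotics of the characters of the
symmetric groups \cite{Biane1998}. Limit shape theorems usually control the
diagram, whereas some applications need a rate of convergence for its cumulative
function. One example is the central limit theorem of Marciniak and Śniady for
Schensted row insertion \cite{MS}.

\subsection{The main problem: how far can the cumulative function move?}

Kerov showed that $\omega\mapsto\mu_\omega$ is a homeomorphism from
$(\mathcal D_C,\|\cdot\|)$ onto the set of centered probability measures on
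$[-C,C]$ with the weak topology. Śniady \cite{Sniady} asked for its modulus of
continuity. The pointwise form of his question is the following.

\begin{problem}\label{problem}
Given a continual diagram $\Omega$, a point $x\in\R$ and $\epsilon>0$, estimate
\[ M_\Omega(x,\epsilon):=\sup\big\{|K_\omega(x)-K_\Omega(x)| :
\omega\text{ is a continual diagram},\ \|\omega-\Omega\|\leq\epsilon\big\}. \]
\end{problem}

\subsection{What was known}\label{sec:known}

The best earlier result that we know of is the main theorem of \cite{Sniady}. It
uses a metric $\dxy$ which can be described as follows. We have
$\dxy(\omega,\Omega)\leq\epsilon$ if and only if each line of slope $+1$ or $-1$
through a point of either graph meets the other graph at a point whose
$u$-coordinate differs by at most $\epsilon$. Thus
\[ \|\omega-\Omega\|\leq2\,\dxy(\omega,\Omega). \]
There is no reverse inequality. A $1\times\epsilon$ rectangle is at supremum
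distance $2\epsilon$ from the empty diagram, but at $\dxy$-distance $1$.

Let $a<a_0<b_0<b$ and assume that
\begin{itemize}
\item[(i)] $\Omega$ is $(1-\delta)$-Lipschitz on $[a,b]$ for some $\delta>0$;
\item[(ii)] on $[a,b]$ the measure $\mu_\Omega$ has a density $\rho$ bounded by a
constant $\rho_{\max}$.
\end{itemize}
Śniady's theorem gives a constant $C_0$ such that for $0<\epsilon<\frac12$
\begin{equation}\label{eq:sniady}
\dxy(\omega,\Omega)\leq\epsilon\quad\Longrightarrow\quad
\sup_{x\in[a_0,b_0]}|K_\omega(x)-K_\Omega(x)|\leq C_0\,\epsilon\log\frac1\epsilon .
\end{equation}
The example discussed in \cite{Sniady} shows that the power of $\epsilon$ is
correct, but it does not decide whether the logarithm is needed.

\subsection{The main result: a two-sided bound for all diagrams}

Put $k(t)=\epsilon/(\epsilon+|t-x|)$ and
\[
\Lambda^-=\int_{(-\infty,x]}k\dd\mu_\Omega,\qquad
\Lambda^+=\int_{(x,\infty)}k\dd\mu_\Omega,\qquad
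\Pi=\int k^2\dd\mu_\Omega .
\]
Let $\Lambda=\Lambda^-+\Lambda^+$ and $\Lambda^*=\max(\Lambda^-,\Lambda^+)$. When
the arguments matter we write $\Lambda(x,\epsilon)$, and so on.

\begin{theorem}[The main result]\label{thm:main}
For every continual diagram $\Omega$, every $x\in\R$ and every $\epsilon>0$,
\begin{equation}\label{eq:main}
\frac14\int\frac{\epsilon}{\epsilon+|t-x|}\dd\mu_\Omega(t)
\ \leq\ M_\Omega(x,\epsilon)\ \leq\
2\int\frac{\epsilon}{\epsilon+|t-x|}\dd\mu_\Omega(t).
\end{equation}
The constant $2$ cannot be replaced by a smaller one.
\end{theorem}

This solves Problem~\ref{problem} up to a factor of $8$. We do not claim that
the constant $\frac14$ is optimal. Sections~\ref{sec:upper} and~\ref{sec:lower}
contain the proof.

The theorem turns questions about stability into questions about $\mu_\Omega$
alone. By monotone convergence, $M_\Omega(x,\epsilon)=O(\epsilon)$ if and only if
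$\int|t-x|^{-1}\dd\mu_\Omega(t)<\infty$. Moreover,
\[
\tfrac12\,\mu_\Omega\big([x-\epsilon,x+\epsilon]\big)\leq\Lambda
=\int_0^\infty\mu_\Omega\big([x-r,x+r]\big)\frac{\epsilon\dd r}{(\epsilon+r)^2}.
\]
Hence, for $0<\beta<1$, we have $M_\Omega(x,\epsilon)=O(\epsilon^\beta)$ if and
only if $\mu_\Omega([x-r,x+r])=O(r^\beta)$.

\subsection{The main result, version with the exact leading term}

When $\Pi$ is small compared with $\Lambda$, the factor $8$ disappears.

\begin{theorem}\label{thm:exact}
For every continual diagram $\Omega$, every $x\in\R$ and every $\epsilon>0$,
\[ M_\Omega(x,\epsilon)\leq\Lambda^*+4\Pi . \]
If $\gamma:=\Omega(x)-|x|$ is positive, then also
\[ M_\Omega(x,\epsilon)\geq\Lambda^*-\Pi-\frac{4\epsilon}{\gamma}. \]
\end{theorem}

In the setting of Section~\ref{sec:known} this has the following consequences.

\begin{corollary}[Bounded density]\label{cor:density}
Assume \textup{(ii)} and put $d=\min(a_0-a,\,b-b_0)$.
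\begin{itemize}
\item[(a)] If $\epsilon>0$ and $\|\omega-\Omega\|\leq\epsilon$, then
\[
\sup_{x\in[a_0,b_0]}|K_\omega(x)-K_\Omega(x)|\leq
\rho_{\max}\,\epsilon\left[\log\left(1+\frac d\epsilon\right)+8\right]
+\frac{2\epsilon}{d}.
\]
\item[(b)] If $\rho$ is continuous and positive at a point $x\in(a,b)$, then
\[ \lim_{\epsilon\to0}\frac{M_\Omega(x,\epsilon)}{\epsilon\log\frac1\epsilon}=\rho(x). \]
\item[(c)] If \textup{(i)} holds as well, there is $c>0$ with the following
property. For each sufficiently small $\epsilon>0$ some continual diagram
$\omega$ satisfies
\[
\dxy(\omega,\Omega)\leq\epsilon\qquad\text{and}\qquad
\sup_{x\in[a_0,b_0]}|K_\omega(x)-K_\Omega(x)|\geq c\,\epsilon\log\frac1\epsilon .
\]
\end{itemize}
\end{corollary}

Part (a) implies \eqref{eq:sniady}. It does not use (i), and it applies to the
larger ball of the supremum distance. By (b), its leading constant is optimal.
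By (c), the logarithm in \eqref{eq:sniady} is necessary for \emph{every} diagram
to which that estimate applies.

\subsection{Sequences of random diagrams}

Uniform closeness is needed only near the points of interest. The next statement
contains the versions of \eqref{eq:sniady} for deterministic and for random
sequences given in \cite{Sniady}.

\begin{corollary}\label{cor:random}
Assume \textup{(ii)} and let $\alpha>0$. Let $(\omega_n)$ be random continual
diagrams such that
\[
n^\alpha\log n\cdot\sup_{[a,b]}|\omega_n-\Omega|\xrightarrow{\ P\ }0
\qquad\text{and}\qquad
n^\alpha\int|\omega_n-\Omega|\dd u\xrightarrow{\ P\ }0 .
\]
Then $n^\alpha\sup_{[a_0,b_0]}|K_{\omega_n}-K_\Omega|\to0$ in probability.
\end{corollary}

\subsection{The global modulus of continuity}

The \emph{L\'evy distance} $d_L(\mu_\omega,\mu_\Omega)$ is the infimum of the
numbers $\tau>0$ such that $K_\omega(x)\leq K_\Omega(x+\tau)+\tau$ and
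$K_\Omega(x)\leq K_\omega(x+\tau)+\tau$ for all $x$. The \emph{Wasserstein
distance} is $W_1(\mu_\omega,\mu_\Omega)=\int|K_\omega-K_\Omega|\dd x$. Both
metrize weak convergence on $[-C,C]$, so the following theorem answers Śniady's
question for Kerov's homeomorphism as a whole.

\begin{theorem}\label{thm:global}
If $\omega,\Omega\in\mathcal D_C$ and $\|\omega-\Omega\|\leq\epsilon$, then
\[
d_L(\mu_\omega,\mu_\Omega)\leq\sqrt\epsilon,\qquad\qquad
W_1(\mu_\omega,\mu_\Omega)\leq4\epsilon\log\left(1+\frac C\epsilon\right).
\]
For fixed $C>0$ and $\epsilon\to0$, the suprema of these two distances over all
such pairs are $\sqrt\epsilon-O(\epsilon)$ and
$\Theta(\epsilon\log\frac1\epsilon)$, respectively.
\end{theorem}

\subsection{Two examples}

In both examples we include the edges of the diagram, where (i) fails.

\subsubsection{The Logan--Shepp--Vershik--Kerov curve}
Here $\mu_\Omega$ is the semicircle law on $[-2,2]$, whose density is at most
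$\frac1\pi$. For every $x$ we get
$\Lambda^*\leq\frac\epsilon\pi\log(1+\frac4\epsilon)$ and
$\Pi\leq\frac{2\epsilon}\pi$. By Theorem~\ref{thm:exact},
$\|\omega-\Omega\|\leq\epsilon$ implies
\[ \|K_\omega-K_\Omega\|\leq\frac\epsilon\pi
\left[\log\left(1+\frac4\epsilon\right)+8\right]. \]
Corollary~\ref{cor:density}(b) at $x=0$ shows that $\frac1\pi$ is optimal.

\subsubsection{The staircase}
The rescaled staircase $\omega_N$ with $N$ rows is at distance $O(1/N)$ from the
triangle $\Omega(u)=\max(|u|,\sqrt2)$. The transition measure of the triangle is
the arcsine law, whose cumulative function is $\frac12$-H\"older.
Theorem~\ref{thm:main} therefore gives $\|K_{\omega_N}-K_\Omega\|=O(N^{-1/2})$.
This is the true order, because the extreme atoms of $\mu_{\omega_N}$ have mass
$4^{-N}\binom{2N}{N}\sim(\pi N)^{-1/2}$; see the toy example in \cite{Sniady}.

\subsection{Content of the paper}

Two ideas are taken from \cite[Sections~2 and~3]{Sniady}. One is the comparison
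principle (Lemma~\ref{lem:comparison}), for which Section~\ref{sec:local} gives a
short proof in the generality we need. The other is the reduction to an extremal
\emph{shifted diagram}, made of two translates of $\Omega$ joined by a segment of
slope $1$.

In \cite{Sniady} the transition measure of the shifted diagram is estimated only
to the right of that segment, and (i) serves to keep the segment short. In
Section~\ref{sec:shifted} we use instead an exact formula for the whole measure.
It rests on the classical passage between the exponential and the additive
representation of a Nevanlinna function \cite{AD}. The resulting inequality,
Proposition~\ref{prop:key}, does not involve the segment at all.

In Section~\ref{sec:upper} we insert two test functions into this inequality.
Section~\ref{sec:lower} constructs perturbations which give the matching lower
bounds. The corollaries are proved in Section~\ref{sec:corollaries}, and
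Theorem~\ref{thm:global} in Section~\ref{sec:global}.

\section{A local change of the diagram reweights the transition measure}
\label{sec:local}

\subsection{Profiles}

It is convenient to allow translations. A \emph{profile} is a $1$-Lipschitz
function with slope $-1$ near $-\infty$ and slope $+1$ near $+\infty$. It can be
written uniquely as $\omega(u-c)+c'$ with $\omega$ a continual diagram. Its
transition measure is defined as $\mu_\omega$ translated by $c$. Since
\[ \frac1{z-c}=\frac1z\exp\left(-\frac12\int\frac{(|u-c|-|u|)'}{z-u}\dd u\right), \]
formula \eqref{eq:kerov} remains valid for profiles.

If $\omega_1,\omega_2$ are profiles and $h=\omega_2-\omega_1$, then $h$ is
bounded, $h'$ has compact support, and
\begin{equation}\label{eq:ratio}
G_{\omega_2}=R\,G_{\omega_1},\qquad\text{where}\quad
R(z)=\exp\left(-\frac12\int\frac{h'(u)}{z-u}\dd u\right).
\end{equation}

We write $\med(p,q,r)$ for the middle one of three numbers. The pointwise median
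of three $1$-Lipschitz functions is $1$-Lipschitz. If $p\leq v\leq r$, then
$\med(p,q,r)$ lies between $q$ and $v$.

\subsection{The reweighting}

\begin{lemma}\label{lem:reweight}
If $h$ is constant on an open interval $J$, then
$\dd\mu_{\omega_2}=R\dd\mu_{\omega_1}$ on $J$. If $h=0$ on $J$, then
\begin{equation}\label{eq:R}
R(t)=\exp\left(\frac12\int\frac{h(u)}{(u-t)^2}\dd u\right)\qquad\text{for }t\in J.
\end{equation}
\end{lemma}

\begin{proof}
The function $R$ is analytic across $J$ and positive on $J$. For a compact
interval $I\subset J$,
\[
G_{\omega_2}(z)-\int_I\frac{R(t)}{z-t}\dd\mu_{\omega_1}(t)
=\int_I\frac{R(z)-R(t)}{z-t}\dd\mu_{\omega_1}(t)
+R(z)\int_{\R\setminus I}\frac{\dd\mu_{\omega_1}(t)}{z-t}.
\]
The right-hand side is analytic across the interior of $I$ and real there. By
Stieltjes inversion, the two measures agree on the interior of $I$. Formula
\eqref{eq:R} is an integration by parts.
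\end{proof}

\subsection{The comparison principle}

\begin{lemma}[cf.\ {\cite[Section~2]{Sniady}}]\label{lem:comparison}
Let $\omega_1,\omega_2$ be profiles with $\omega_1\geq\omega_2$ on $(-\infty,x]$
and $\omega_1\leq\omega_2$ on $[x,\infty)$. Then
$K_{\omega_1}(x-)\leq K_{\omega_2}(x)$.
\end{lemma}

\begin{proof}
The profile $\omega^*=\max(\omega_1,\omega_2)$ equals $\omega_1$ to the left of
$x$ and $\omega_2$ to the right of $x$. By Lemma~\ref{lem:reweight},
$\mu_{\omega^*}\geq\mu_{\omega_1}$ on $(-\infty,x)$ and
$\mu_{\omega^*}\geq\mu_{\omega_2}$ on $(x,\infty)$. Hence
$\mu_{\omega_1}((-\infty,x))+\mu_{\omega_2}((x,\infty))\leq1$.
\end{proof}

\subsection{Distant changes have little effect}

\begin{lemma}\label{lem:distant}
If the profiles $\omega_1,\omega_2$ agree in a neighborhood of $x$, then
\[ |K_{\omega_1}(x)-K_{\omega_2}(x)|\leq
\frac12\int\frac{|\omega_1(u)-\omega_2(u)|}{(u-x)^2}\dd u . \]
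In particular, if they agree on $(x-r,x+r)$, the left-hand side is at most
$\|\omega_1-\omega_2\|/r$.
\end{lemma}

\begin{proof}
Write the right-hand side as $\eta_-+\eta_+$, splitting the integral at $x$. Let
$\omega^*$ equal $\omega_1$ to the left of $x$ and $\omega_2$ to the right of $x$.
By Lemma~\ref{lem:reweight},
\[ e^{-\eta_+}\mu_{\omega_1}\leq\mu_{\omega^*}\leq e^{\eta_+}\mu_{\omega_1}
\qquad\text{on }(-\infty,x]. \]
Both $K_{\omega_1}(x)$ and $K_{\omega^*}(x)$ lie in $[0,1]$, so they differ by at
most $1-e^{-\eta_+}\leq\eta_+$. The same argument on $(x,\infty)$ shows that
$1-K_{\omega^*}(x)$ and $1-K_{\omega_2}(x)$ differ by at most $\eta_-$.
\end{proof}

\section{An exact formula for shifted diagrams}\label{sec:shifted}

For a Lipschitz function $f\colon\R\to\R$ put
\[ D_f(s,t)=\frac{f(t)-f(s)}{s-t}\quad\text{for }s\neq t,\qquad D_f(t,t)=0 . \]
If $f$ is weakly decreasing, then $D_f\geq0$. All our upper bounds come from the
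following inequality, whose proof occupies this section.

\begin{proposition}\label{prop:key}
Let $\omega,\Omega$ be continual diagrams with $\|\omega-\Omega\|\leq\epsilon$.
Let $f\geq0$ be a weakly decreasing Lipschitz function with $f(x)=1$. Then
\begin{equation}\label{eq:key}
K_\omega(x)\leq\int f\dd\mu_\Omega
+\epsilon\,\sup_{s\in\R}\int D_f(s,t)\dd\mu_\Omega(t).
\end{equation}
\end{proposition}

\subsection{Monotone perturbations}

\begin{lemma}\label{lem:formula}
Let $\Omega,\overline\Omega$ be profiles such that $h=\overline\Omega-\Omega$ is
weakly increasing, and let $m=\frac12\int h'$. There is a compactly supported
positive measure $\nu$ of mass $m$ such that, for every Lipschitz function $f$,
\begin{equation}\label{eq:formula}
\int f\dd\mu_{\overline\Omega}=\int f\dd\mu_\Omega
+\iint D_f(s,t)\dd\nu(s)\dd\mu_\Omega(t).
\end{equation}
\end{lemma}

\begin{proof}
We have $0\leq h'\leq2$ almost everywhere. For $\operatorname{Im}z>0$, the
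exponent of $R$ in \eqref{eq:ratio} therefore has imaginary part
\[ \int\frac{h'(u)}2\,\frac{\operatorname{Im}z}{|z-u|^2}\dd u\in[0,\pi]. \]
Thus $\operatorname{Im}(1-R)\leq0$ in the upper half-plane. Also
$1-R(z)=m/z+O(z^{-2})$ at infinity. By Nevanlinna's representation theorem
\cite[Chapter~3]{Akhiezer}, an analytic function with these two properties has
the form
\[ 1-R(z)=G_\nu(z):=\int\frac{\dd\nu(s)}{z-s} \]
for a positive measure $\nu$ of mass $m$. The support of $\nu$ is compact, since
$R$ is analytic and real on the real axis outside a compact interval. Now
\eqref{eq:ratio} becomes
\begin{equation}\label{eq:product}
G_{\overline\Omega}(z)=G_\Omega(z)-G_\nu(z)\,G_\Omega(z).
\end{equation}

The measures $\nu$ and $\mu_\Omega$ have no common atom. Indeed, for $p\in\R$ and
$y\downarrow0$,
\[ (iy)^2G_\nu(p+iy)\,G_\Omega(p+iy)\longrightarrow\nu(\{p\})\,\mu_\Omega(\{p\}), \]
while \eqref{eq:product} gives $|G_\nu G_\Omega|(p+iy)\leq2/y$. So the diagonal is
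a null set for $\nu\otimes\mu_\Omega$.

For $s\neq t$ and large $|z|$ we have
\[ \frac1{(z-s)(z-t)}=\sum_{n\geq0}\frac{s^n-t^n}{s-t}\,z^{-n-1}. \]
Comparing coefficients in \eqref{eq:product} proves \eqref{eq:formula} for
polynomials. On a compact interval containing all the supports, a Lipschitz
function is a uniform limit of polynomials with bounded Lipschitz constants, for
instance its Bernstein polynomials. Dominated convergence finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Fix $x'>x$. Put $\ell(u)=\omega(x')+u-x'$ and
\[ \overline\Omega=\med(\Omega-\epsilon,\ \ell,\ \Omega+\epsilon). \]
This is Śniady's shifted diagram, adapted to the supremum distance.

The function $\ell-\Omega$ is weakly increasing, tends to $-\infty$ at $-\infty$,
and is constant near $+\infty$. Hence
$\overline\Omega-\Omega=\med(-\epsilon,\ell-\Omega,\epsilon)$ is weakly
increasing, is constant near $\pm\infty$, and increases in total by at most
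$2\epsilon$. So $\overline\Omega$ is a profile, and Lemma~\ref{lem:formula}
applies with $m\leq\epsilon$.

Since $\omega$ is $1$-Lipschitz and $\|\omega-\Omega\|\leq\epsilon$,
\[
\overline\Omega\leq\max(\ell,\Omega-\epsilon)\leq\omega\quad\text{on }(-\infty,x'],
\qquad
\overline\Omega\geq\min(\ell,\Omega+\epsilon)\geq\omega\quad\text{on }[x',\infty).
\]
Lemma~\ref{lem:comparison} gives $K_\omega(x'-)\leq K_{\overline\Omega}(x')$. As
$f$ is nonnegative and weakly decreasing, Lemma~\ref{lem:formula} yields
\[
f(x')\,K_\omega(x)\leq f(x')\,K_{\overline\Omega}(x')
\leq\int f\dd\mu_{\overline\Omega}
\leq\int f\dd\mu_\Omega+\epsilon\sup_s\int D_f(s,t)\dd\mu_\Omega(t).
\]
The right-hand side does not depend on $x'$. Let $x'\downarrow x$. \qed

\section{The upper bounds}\label{sec:upper}

Let $\|\omega-\Omega\|\leq\epsilon$. We apply Proposition~\ref{prop:key} to
$f(t)=\phi\big(\frac{t-x}\epsilon\big)$ for two choices of $\phi$. Note that
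$\epsilon D_f(s,t)=D_\phi\big(\frac{s-x}\epsilon,\frac{t-x}\epsilon\big)$.

\subsection{The first test function}

Let $\phi(t)=1$ for $t\leq0$ and $\phi(t)=1/(1+t)$ for $t>0$. For $s\neq t$,
\[
D_\phi(s,t)=
\begin{cases}
0 & \text{if } s,t\leq0,\\[0.5ex]
\dfrac1{(1+s)(1+t)} & \text{if } s,t>0,\\[2ex]
\dfrac{t}{(1+t)(t+|s|)} & \text{if } s\leq0<t,\\[2ex]
\dfrac{s}{(1+s)(s+|t|)} & \text{if } t\leq0<s.
\end{cases}
\]
In each case $D_\phi(s,t)\leq1/(1+|t|)$. Since
$\int f\dd\mu_\Omega=K_\Omega(x)+\Lambda^+$, inequality \eqref{eq:key} gives
\begin{equation}\label{eq:up1}
K_\omega(x)-K_\Omega(x)\leq\Lambda^++\Lambda\leq2\Lambda .
\end{equation}

\subsection{The second test function}

Now let $\phi(t)=\med(0,1-t,1)$. Fix $s$ and put $\theta=1-\phi(s)\in[0,1]$. We
claim that for all $t$
\begin{equation}\label{eq:ramp}
\phi(t)-\one_{t\leq0}+D_\phi(s,t)\leq
\frac{\theta\,\one_{t\leq0}+(1-\theta)\,\one_{t>0}}{1+|t|}+\frac4{(1+|t|)^2}.
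\end{equation}
\begin{itemize}
\item Let $t\leq0$. The left-hand side vanishes if $\theta=0$. Otherwise
$s\geq\theta$, and the left-hand side is at most
\[
\frac\theta{\theta+|t|}=\frac\theta{1+|t|}
+\frac\theta{\theta+|t|}\cdot\frac{1-\theta}{1+|t|}
\leq\frac\theta{1+|t|}+\frac1{(1+|t|)^2}.
\]
\item Let $0<t<1$. The left-hand side is at most $2-t\leq4/(1+t)^2$.
\item Let $t\geq1$. The left-hand side vanishes if $\theta=1$. Otherwise
$s\leq\theta$, and the left-hand side is at most
\[
\frac{1-\theta}{t-\theta}=\frac{1-\theta}{1+t}
+\frac{1-\theta}{t-\theta}\cdot\frac{1+\theta}{1+t}
\leq\frac{1-\theta}{1+t}+\frac2{t(1+t)}
\leq\frac{1-\theta}{1+t}+\frac4{(1+t)^2}.
\]
\end{itemize}
After rescaling, the right-hand side of \eqref{eq:ramp} has $\mu_\Omega$-integral
$\theta\Lambda^-+(1-\theta)\Lambda^++4\Pi$. Therefore \eqref{eq:key} gives
\begin{equation}\label{eq:up2}
K_\omega(x)-K_\Omega(x)\leq\Lambda^*+4\Pi .
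\end{equation}

\subsection{The opposite sign}

Replacing a diagram $\omega(u)$ by $\omega(-u)$ reflects its transition measure.
Apply \eqref{eq:up1} and \eqref{eq:up2} to the reflected diagrams at the point
$-x'$, where $x'>x$. This bounds $K_\Omega(x'-)-K_\omega(x'-)$ by
$2\Lambda(x',\epsilon)$, and also by
\[
\max\left(\int_{t<x'}\frac{\epsilon\dd\mu_\Omega(t)}{\epsilon+|t-x'|},\
\int_{t\geq x'}\frac{\epsilon\dd\mu_\Omega(t)}{\epsilon+|t-x'|}\right)
+4\Pi(x',\epsilon).
\]
Let $x'\downarrow x$. By dominated convergence, $K_\Omega(x)-K_\omega(x)$ is at
most $2\Lambda$ and at most $\Lambda^*+4\Pi$. This proves the upper bounds in
Theorems~\ref{thm:main} and~\ref{thm:exact}.

\subsection{The constant $2$ is optimal}\label{sec:hook}

For $0<\epsilon\leq r\leq L-\epsilon$, consider the zigzags
$\Omega,\omega\in\mathcal D_L$ with
\[
G_\Omega(z)=\frac{z^2-(L-\frac\epsilon2)^2}{z\,(z^2-L^2)},\qquad\qquad
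G_\omega(z)=\frac{(z+r-\epsilon)(z-L+\epsilon)}{(z+r)\,z\,(z-L)}.
\]
The function $\Omega(u)-|u|$ equals $\epsilon$ for $|u|\leq L-\frac\epsilon2$ and
falls linearly to $0$ at $\pm L$. The function $\omega(u)-|u|$ rises from $0$ to
$2\epsilon$ on $[-r,-r+\epsilon]$, falls back to $0$ on $[L-\epsilon,L]$, and is
locally constant elsewhere. Hence $\|\omega-\Omega\|=\epsilon$. The measure
$\mu_\Omega$ lives on $\{-L,0,L\}$, and computing residues gives
\begin{equation}\label{eq:hook}
\mu_\Omega(\{L\})=\mu_\Omega(\{-L\})\leq\frac\epsilon{2L},\qquad\qquad
\mu_\omega(\{-r\})=\frac\epsilon r\left(1-\frac\epsilon{L+r}\right).
\end{equation}
Take $r=\epsilon$ and $x=-\epsilon$, and let $L\to\infty$. Then
$K_\omega(x)-K_\Omega(x)\to1$, while $\Lambda(x,\epsilon)\to\frac12$.

\section{The lower bounds}\label{sec:lower}

\subsection{Tilting the diagram next to $x$}

On any interval a diagram has room to be tilted either up or down. The next
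lemma uses whichever direction is available.

\begin{lemma}\label{lem:tilt}
Let $\Omega$ be a continual diagram, $x\in\R$ and $m,\eta>0$. There is a profile
$\widetilde\omega$ with $\|\widetilde\omega-\Omega\|\leq m$ and
\[ |K_{\widetilde\omega}(x)-K_\Omega(x)|\geq\tfrac12\Lambda^*(x,2m)-\eta . \]
\end{lemma}

\begin{proof}
Let $J=[x-2m,x]$. The integrals over $J$ of $\frac12(1-\Omega')$ and
$\frac12(1+\Omega')$ add up to $2m$. So there are a sign $\sigma=\pm1$ and a
function $g$ vanishing outside $J$ such that
\[ 0\leq g\leq\tfrac12(1-\sigma\Omega')\leq1,\qquad\int g=m . \]
Put
\[ \widetilde\omega(u)=\Omega(u)+\sigma\left(2\int_{-\infty}^ug-m\right). \]
Then $\sigma\widetilde\omega'=\sigma\Omega'+2g\in[-1,1]$. Thus $\widetilde\omega$
is a profile, and $\|\widetilde\omega-\Omega\|\leq m$.

By Lemma~\ref{lem:reweight}, on $(x,\infty)$ we have
$\dd\mu_{\widetilde\omega}=e^{-\sigma A}\dd\mu_\Omega$, where
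\[
A(t)=\int_J\frac{g(u)}{t-u}\dd u\geq\int_{x-2m}^{x-m}\frac{\dd u}{t-u}
=\log\frac{2m+t-x}{m+t-x}.
\]
The inequality holds because $0\leq g\leq1$, $\int g=m$, and $1/(t-u)$ increases
with $u\in J$. The function $e^{-\sigma A}-1$ has constant sign, and its absolute
value is at least $1-e^{-A}\geq m/(2m+t-x)$. Integration over $(x,\infty)$ gives
\[ |K_{\widetilde\omega}(x)-K_\Omega(x)|\geq\tfrac12\Lambda^+(x,2m). \]

Alternatively, carry out the same construction with $J=[x',x'+2m]$, where $x'>x$.
Lemma~\ref{lem:reweight} on $(-\infty,x')$ then gives, in the same way,
\[ |K_{\widetilde\omega}(x)-K_\Omega(x)|\geq
\int_{(-\infty,x]}\frac{m}{2m+x'-t}\dd\mu_\Omega(t). \]
The right-hand side tends to $\frac12\Lambda^-(x,2m)$ as $x'\downarrow x$. One of
the two constructions has the required property.
\end{proof}

It remains to cut $\widetilde\omega$ off so that it becomes a continual diagram.
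Choose $C$ with $\Omega\in\mathcal D_C$. Then $|u|\leq\Omega(u)\leq\max(|u|,C)$.

\subsection{The lower bound in Theorem~\ref{thm:main}}

Use Lemma~\ref{lem:tilt} with $m=\epsilon/2$. For $L\geq C+\epsilon$ put
\[ \omega_L(u)=\min\big(\widetilde\omega(u)+m,\ \max(|u|,L)\big). \]
This is a continual diagram with $\Omega\leq\omega_L\leq\Omega+\epsilon$. It agrees
with $\widetilde\omega+m$ for $|u|\leq L-\epsilon$, and differs from it by at most
$\epsilon$ elsewhere. Adding a constant to a profile does not change its
transition measure, so Lemma~\ref{lem:distant} shows that
$K_{\omega_L}(x)\to K_{\widetilde\omega}(x)$ as $L\to\infty$. Since $\eta$ is
arbitrary,
\[ M_\Omega(x,\epsilon)\geq\tfrac12\Lambda^*(x,\epsilon)
\geq\tfrac14\Lambda(x,\epsilon). \]
The proof of Theorem~\ref{thm:main} is complete. \qed

\subsection{The lower bound in Theorem~\ref{thm:exact}}

We may assume $\epsilon\leq\gamma/2$, because otherwise the bound is negative. Use
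Lemma~\ref{lem:tilt} with $m=\epsilon$. For large $L$ put
\[ \omega(u)=\med\big(|u|,\ \widetilde\omega(u),\ \max(|u|,L)\big). \]
This continual diagram lies pointwise between $\widetilde\omega$ and $\Omega$, so
it is within $\epsilon$ of both. For $|u-x|\leq\gamma/4$ we have
$\Omega(u)-|u|\geq\gamma/2\geq\epsilon$, and hence $\omega(u)=\widetilde\omega(u)$.
By Lemma~\ref{lem:distant}, and since $\eta$ is arbitrary,
\[ M_\Omega(x,\epsilon)\geq\tfrac12\Lambda^*(x,2\epsilon)-\frac{4\epsilon}\gamma . \]
Finally, $\frac1{2+T}\geq\frac1{1+T}-\frac1{(1+T)^2}$ for $T\geq0$. This gives
$\frac12\Lambda^*(x,2\epsilon)\geq\Lambda^*(x,\epsilon)-\Pi(x,\epsilon)$, and
Theorem~\ref{thm:exact} follows. \qed

\section{Proofs of Corollaries~\ref{cor:density} and~\ref{cor:random}}
\label{sec:corollaries}

\subsection{Corollary~\ref{cor:density}, parts (a) and (b)}

Let $x\in[a_0,b_0]$. Splitting the integrals at $|t-x|=d$ gives
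\[
\Lambda^\pm\leq\rho_{\max}\,\epsilon\log\left(1+\frac d\epsilon\right)+\frac\epsilon d,
\qquad
\Pi\leq2\rho_{\max}\,\epsilon+\frac{\epsilon^2}{(\epsilon+d)^2}
\leq2\rho_{\max}\,\epsilon+\frac\epsilon{4d}.
\]
Part (a) now follows from Theorem~\ref{thm:exact}.

In part (b), splitting at an arbitrarily small fixed distance from $x$ shows that
\[ \Lambda^\pm=\big(\rho(x)+o(1)\big)\,\epsilon\log\frac1\epsilon,
\qquad\Pi=O(\epsilon). \]
To apply Theorem~\ref{thm:exact} we must check that $\Omega(x)>|x|$. Suppose that
$\Omega(x)=|x|$ and, by symmetry, that $x\geq0$. Then $\Omega$ agrees with the empty
diagram on $[x,\infty)$. Lemma~\ref{lem:reweight} gives
$\mu_\Omega((x,\infty))=0$, which contradicts the assumption on $\rho$. \qed

\subsection{Corollary~\ref{cor:density}, part (c)}

\subsubsection{Choice of the point}
By \eqref{eq:kerov}, the boundary value of $\arg G_\Omega$ from the upper
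half-plane is $\frac\pi2(\Omega'(u)-1)$ for almost every $u$. If $\mu_\Omega$
vanished on $(a_0,b_0)$, then $G_\Omega$ would be real and strictly decreasing
there. This would force $\Omega'=\pm1$ almost everywhere on that interval,
contrary to (i). So $p:=\mu_\Omega([a_0,b_0])>0$.

Put $m=\delta\epsilon$. By Fubini's theorem,
\[ \int_{a_0}^{b_0}\Lambda(x,2m)\dd x\geq
2mp\,\log\left(1+\frac{b_0-a_0}{2m}\right). \]
Hence there is $c_1>0$ such that for each small $\epsilon$ some $x\in[a_0,b_0]$
satisfies $\frac12\Lambda^*(x,2m)\geq c_1\epsilon\log\frac1\epsilon$.

\subsubsection{The perturbation}
Assume $\epsilon\leq d/4$, and take $\widetilde\omega$ from Lemma~\ref{lem:tilt}
with $\eta=m$. Put
\[
I=\left[a_0-\tfrac d2,\ b_0+\tfrac d2\right],\qquad
\chi(u)=\delta\operatorname{dist}(u,\R\setminus I),\qquad
\omega=\med(\Omega-\chi,\ \widetilde\omega,\ \Omega+\chi).
\]
By (i), the functions $\Omega\pm\chi$ are $1$-Lipschitz. So $\omega$ is a continual
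diagram. It equals $\Omega$ outside $I$ and is within $m$ of both $\Omega$ and
$\widetilde\omega$. For $|u-x|\leq d/4$ we have $\chi(u)\geq m$, and hence
$\omega(u)=\widetilde\omega(u)$. Lemma~\ref{lem:distant} gives
\[ |K_\omega(x)-K_\Omega(x)|\geq
c_1\epsilon\log\frac1\epsilon-m-\frac{4m}d . \]

\subsubsection{The distance $\dxy$}
Let $\ell$ be a line of slope $\pm1$ through a point of one of the two graphs,
with $u$-coordinate $u_0$. If $u_0\notin I$, the point lies on both graphs.
Otherwise $[u_0-\epsilon,u_0+\epsilon]\subset[a,b]$. On this interval
$\ell-\Omega$ is monotone, with slope at least $\delta$ in absolute value.

If the point lies on the graph of $\omega$, then
$|\ell(u_0)-\Omega(u_0)|\leq\delta\epsilon$, so $\ell-\Omega$ vanishes somewhere in
the interval. If it lies on the graph of $\Omega$, then $\ell-\Omega$ is at least
$m$ at one endpoint and at most $-m$ at the other, so $\ell-\omega$ vanishes
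somewhere in the interval. Thus $\dxy(\omega,\Omega)\leq\epsilon$. \qed

\subsection{Corollary~\ref{cor:random}}

Fix $\eta>0$ and put $\epsilon_n=\eta/(n^\alpha\log n)$. The continual diagram
\[ \widehat\omega_n=\med(\Omega-\epsilon_n,\ \omega_n,\ \Omega+\epsilon_n) \]
is within $\epsilon_n$ of $\Omega$. With probability tending to $1$, it agrees with
$\omega_n$ on $[a,b]$. On this event, Corollary~\ref{cor:density}(a) and
Lemma~\ref{lem:distant} give
\[
n^\alpha\sup_{[a_0,b_0]}|K_{\omega_n}-K_\Omega|\leq
\rho_{\max}\,\alpha\eta+o(1)+\frac{n^\alpha}{2d^2}\int|\omega_n-\Omega|\dd u .
\]
The last term tends to $0$ in probability, and $\eta$ is arbitrary. \qed

\section{Proof of Theorem~\ref{thm:global}}\label{sec:global}

\subsection{The L\'evy distance}

Apply Proposition~\ref{prop:key} to $f(t)=\med\big(0,\,1-\frac{t-x}\tau,\,1\big)$.
Since $D_f\leq1/\tau$, we get
\[ K_\omega(x)\leq K_\Omega(x+\tau)+\frac\epsilon\tau\qquad\text{for all }\tau>0 . \]
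The roles of the two diagrams can be exchanged. The choice $\tau=\sqrt\epsilon$
gives the upper bound.

For the lower bound, take the pair from Section~\ref{sec:hook} with $L=C$ and
$r=\sqrt\epsilon$. Suppose that $\tau<\sqrt\epsilon$ is admissible in the definition
of $d_L$. Then \eqref{eq:hook} gives
\[
\sqrt\epsilon\left(1-\frac\epsilon C\right)\leq K_\omega(-r)
\leq K_\Omega(-r+\tau)+\tau\leq\frac\epsilon{2C}+\tau .
\]
Hence $d_L(\mu_\omega,\mu_\Omega)\geq\sqrt\epsilon-O(\epsilon)$.

\subsection{The Wasserstein distance}

Both measures live on $[-C,C]$. For $t$ in this interval, concavity of the
logarithm gives
\[
\int_{-C}^C\frac{\epsilon\dd x}{\epsilon+|t-x|}
=\epsilon\log\left(1+\frac{C+t}\epsilon\right)
+\epsilon\log\left(1+\frac{C-t}\epsilon\right)
\leq2\epsilon\log\left(1+\frac C\epsilon\right).
\]
Integrating \eqref{eq:main} over $x\in[-C,C]$ proves the upper bound.

For the lower bound, let $\epsilon$ be small and put $r_k=4^k\sqrt\epsilon$. Let $N$
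be the largest integer with $2r_N\leq C$, so that $N=\Theta(\log\frac1\epsilon)$. For
$j\in\{1,2\}$ let $\omega_j\in\mathcal D_C$ be the zigzag with
\[ G_{\omega_j}(z)=\frac{z+C-N\epsilon}{z\,(z+C)}
\prod_{k=1}^N\left(1+\frac\epsilon{z-jr_k}\right). \]
The function $\omega_j(u)-|u|$ rises from $0$ to $2N\epsilon$ on
$[-C,-C+N\epsilon]$. It then drops by $2\epsilon$ on each interval
$[jr_k-\epsilon,jr_k]$ and is locally constant elsewhere. The drops of the two
diagrams alternate, so $\|\omega_1-\omega_2\|=2\epsilon$.

The numbers $r_k$ are at least $\sqrt\epsilon$ apart. Computing residues, we get
\[ \mu_{\omega_j}(\{jr_k\})=\frac\epsilon{jr_k}\big(1+O(N\sqrt\epsilon)\big) \]
uniformly in $k$. For $x\in(r_k,2r_k)$ it follows that
\[
K_{\omega_1}(x)-K_{\omega_2}(x)
=\sum_{l=k}^N\frac\epsilon{2r_l}-\sum_{l=k+1}^N\frac\epsilon{r_l}
+o\left(\frac\epsilon{r_k}\right)
\geq\left(\frac13-o(1)\right)\frac\epsilon{r_k}.
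\]
Integration over these $N$ disjoint intervals gives
$W_1(\mu_{\omega_1},\mu_{\omega_2})\geq(\frac13-o(1))N\epsilon$. Replacing
$\epsilon$ by $\epsilon/2$ completes the proof. \qed

\end{document}
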